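# The Hartogs–Bochner theorem for Lipschitz hypersurfaces in complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact connected Lipschitz real hypersurface in $\mathbb P^n$, $n\ge2$. We prove that all continuous CR functions on $M$, and all CR functions of class $W^{1/2,2}$, extend holomorphically to one and the same side. They extend to any side that carries a nonconstant holomorphic function. This answers questions of Dwilewicz–Merker and of Henkin. For $n\ge3$ we also prove that one side carries only constant holomorphic functions, and that every compact connected $C^2$ hypersurface is globally minimal.

## 1. Introduction

Throughout, $n\ge2$ and $M\subset\mathbb P^n$ is a compact connected real hypersurface which is locally a Lipschitz graph. Its complement has two components $\Omega^+$ and $\Omega^-$. A function $f\in L^1(M)$ is *CR* if the current $f\,\bar\partial 1_{\Omega^+}$ is $\bar\partial$-closed. A $C^2$ hypersurface is *globally minimal* if it is a single CR orbit.

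### Previous results

The Hartogs–Bochner conjecture for $\mathbb P^n$ says that CR functions on $M$ extend holomorphically to one of the two sides. The best results known to me are the following.

* Sarkis [S1] proved this for functions holomorphic near $M$. Dwilewicz and Merker [DM], simplifying his argument, proved it for continuous CR functions when $M$ is $C^2$ and globally minimal. They asked whether global minimality can be removed, and conjectured that it always holds.
* The preprint [S2] states it for $C^1$ CR functions on $C^2$ hypersurfaces, and for continuous CR functions provided a nonconstant $C^1$ one exists. The published version [S3] adds the hypothesis that $M$ has at most one open CR orbit.
* Henkin and Iordan [HI] treated Lipschitz $M$ when one side contains a smoothly bounded pseudoconcave domain. The $W^{1/2,2}$ case is also known when one side is pseudoconvex; see [Sh, §3]. Henkin asked whether $W^{1/2,2}$ CR functions extend to every Lipschitz domain that carries a nonconstant holomorphic function [S2, Problem 1].
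* For $n\ge3$ there are no Levi-flat hypersurfaces that are real analytic [LN], smooth [Si], or Lipschitz [CS].

### New results

Call $f$ *admissible* if $f\in\mathrm{VMO}(M)$, or $f\in W^{1/p,p}(M)$ for some $1<p<\infty$. Continuous functions and $W^{1/2,2}$ functions are admissible. We say that $f$ *extends* to $\Omega^\pm$ if some $F\in\mathcal O(\Omega^\pm)$ has nontangential limit $f$ almost everywhere.

**Theorem A.** *Suppose that $\Omega^+$ carries a nonconstant holomorphic function, with no condition at the boundary. Then every admissible CR function $f$ extends to $\Omega^+$. The extension is continuous on $\overline{\Omega^+}$ if $f$ is continuous, and lies in $W^{1,2}(\Omega^+)$ if $f\in W^{1/2,2}(M)$.*

*If neither side carries a nonconstant holomorphic function, all CR functions are constant. So there is always one side to which all admissible CR functions extend.*

This proves the conjecture for continuous CR functions with no hypothesis beyond Lipschitz regularity. It also solves Henkin's problem. In that problem the boundary must be assumed connected, as locally constant functions show.

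Call a nonempty compact set $K\subset M$ *laminated* if, for some $\varepsilon>0$, every $x\in K$ lies on a smooth complex hypersurface that is closed in the ball $B(x,\varepsilon)$ and contained in $K$.

**Theorem B.** *Suppose that $n\ge3$, or that $n=2$ and $M$ carries a nonconstant admissible CR function. Then:*

1. *$M$ contains no laminated set. In particular, if $M$ is $C^2$, it is globally minimal.*
2. *One side carries only constant holomorphic functions, and every $L^1$ CR function extends to the other side.*

This proves the global minimality conjecture for $n\ge3$. I do not prove it unconditionally for $n=2$. That would exclude Levi-flat hypersurfaces in $\mathbb P^2$, which to my knowledge remains open.

The main new step is the following.

**Proposition C.** *If $K\subset M$ is laminated and $f$ is an admissible CR function, then near some point of $K$ the function $f$ is the restriction of a holomorphic function.*

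To prove it, we expand $f$ in Legendre polynomials across the thin strips between nearby leaves. We then apply a maximum principle to all the coefficients at once.

### Results used

Besides standard facts, we use three theorems.

* **Chirka's theorem** [C], which extends theorems of Trépreau and Shcherbina. Let $\Gamma\subset\mathbb C^n$ be the graph of a continuous real function over a convex domain $D\subset\mathbb C^{n-1}\times\mathbb R$, and let $x\in\Gamma$. Suppose that each component of $(D\times\mathbb R)\setminus\Gamma$ carries a holomorphic function that does not extend holomorphically to $x$. Then $x$ lies on an $(n-1)$-dimensional holomorphic graph contained in $\Gamma$ and closed in $\Gamma$.
* **The Fujita–Takeuchi theorem** [F, T]. A locally pseudoconvex unramified domain over $\mathbb P^n$, other than $\mathbb P^n$, is Stein. On a pseudoconvex domain $U\subsetneq\mathbb P^n$, the Fubini–Study boundary distance $d$ satisfies $i\partial\bar\partial(-\log d)\ge c\,\omega_{FS}$, with a universal $c>0$.
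* **The Hörmander–Demailly theorem** [D]. Let $\phi$ satisfy $i\partial\bar\partial\phi\ge c\,\omega$, $c>0$, on a Stein manifold with Kähler form $\omega$. Then each $\bar\partial$-closed $(n,q)$-form in $L^2(e^{-\phi})$, $q\ge1$, is $\bar\partial$-exact in $L^2(e^{-\phi})$, with a bound depending only on $c$.

## 2. Plaques and singular sets

Around each point of $M$ there are affine coordinates $(z,w)\in\mathbb C^{n-1}\times\mathbb C$, $w=u+iv$, coming from a unitary basis, and an arbitrarily small *box*
$$\Pi=\{|z|<5r,\ |u|<8\Lambda r,\ |v|<30\Lambda^2r\},\qquad \Omega^+\cap\Pi=\{v>g(z,u)\}.$$
Here $\Lambda\ge1$, $g$ is $\Lambda$-Lipschitz, and $g(0)=0$. The *core* is $\Pi'=\Pi\cap\{|z|<r,\ |u|<r\}$. We use finitely many boxes whose cores cover $M$.

A *plaque* is a holomorphic graph $w=\varphi(z)$, $|z|<5r$, that lies in $M\cap\Pi$ and meets $\Pi'$. We put $\xi_\varphi=dw-d\varphi$ along it. Five elementary facts will be used.

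**(P1)** *A smooth complex hypersurface in $M\cap\Pi$ is locally a graph with $|d\varphi|\le\Lambda$. If it is connected, closed in $\Pi$ and meets $\Pi'$, it is a plaque.*

Multiply a tangent vector by a unimodular number so that $du=0$ on it. This gives $|dw|\le\Lambda|dz|$. Starting from a point of the core, segments in $\{|z|<5r\}$ then lift to paths with $|u|<7\Lambda r$, which gives the second assertion.

**(P2)** *A connected complex submanifold of $M\cap\Pi$ that meets a plaque $\varphi$ is contained in it.*

On the submanifold, $w-\varphi(z)$ takes the value $0$ and omits $i\mathbb R\setminus\{0\}$. So it vanishes identically, by the open mapping theorem.

**(P3)** *For distinct plaques $\varphi,\psi$ of one box,*
$$0<|\psi-\varphi|\le(1+\Lambda)|\operatorname{Re}(\psi-\varphi)|,\qquad |d\log(\psi-\varphi)|\le C\quad\text{on }|z|\le4r.$$

The first part follows from (P2) and the Lipschitz bound. Thus $\psi-\varphi$ maps into a half-plane, and the Schwarz lemma gives the second part.

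**(P4)** *For the Fubini–Study norm, $\Delta_{z_1}\log\|\xi_\varphi\|\ge c>0$ and $|d\log\|\xi_\varphi\||\le C$ on $|z|\le4r$, uniformly in $\varphi$.*

Indeed $\|\xi\|^2=(1+|x|^2)(|\xi|^2+|\xi\cdot x|^2)$, where $x=(z,\varphi(z))$ and $\xi=\xi_\varphi$ are holomorphic in $z$.

**(P5)** *There is a smooth vector field $X$ near $M$ with $\xi_\varphi(X)\ne0$ on all plaques.*

For $x\in M$, consider the vectors $Y$ such that $y+sY'\in\Omega^+$ for all $y\in\overline{\Omega^+}$ near $x$, all $Y'$ near $Y$, and all small $s>0$. They form a convex cone independent of coordinates. It contains $\partial/\partial v$ for every box containing $x$, and contains no vector tangent to a curve in $M$. Patch the fields $\partial/\partial v$ by a partition of unity.

For $h\in\mathcal O(\Omega^\pm)$, call $x\in M$ *regular* if some function holomorphic in a ball $B$ about $x$ equals $h$ on $B\cap\Omega^\pm$. The other points of $M$ form a compact set $\operatorname{Sing}h$. The next lemma is a form of the classical continuity principle.

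**Lemma 1.** *A connected smooth complex hypersurface $Y\subset M$ that meets $\operatorname{Sing}h$ is contained in $\operatorname{Sing}h$.*

*Proof.* Say $h\in\mathcal O(\Omega^+)$. It suffices to show that a limit $y\in Y$ of regular points of $Y$ is regular. Replacing $w$ by $w-\varphi(z)$ and translating, assume $y=0$ and $Y=\{w=0\}$. Then $|g(z,u)|\le C|u|$.

For small $s>0$, $h$ is holomorphic near $\{|z|\le\varepsilon,\ |w-is|\le cs\}$. It also continues to a neighbourhood of $b\times\{|w-is|\le\varepsilon'\}$, where the closed ball $b\subset\{|z|<\varepsilon\}$ and $\varepsilon'>0$ are independent of $s$.

Write $h=\sum a_k(z)(w-is)^k$. Cauchy's estimates and the two-constants theorem give
$$|a_k(z)|\le C_s\,(cs)^{-k(1-\theta)}(\varepsilon')^{-k\theta}\qquad(|z|\le\varepsilon/2),$$
with $\theta>0$ independent of $s$. For small $s$ the series therefore converges on $|w-is|<2s$. By continuation along vertical segments, its sum equals $h$ on $\Omega^+$ near $0$. ∎

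**Lemma 2.** *If $h^\pm\in\mathcal O(\Omega^\pm)$ are both nonconstant, then $K=\operatorname{Sing}h^+\cap\operatorname{Sing}h^-$ is laminated.*

*Proof.* We first show $K\neq\emptyset$, following the idea of [S1]. After the balls about regular points are shrunk to a third of their radii, the local extensions agree on overlaps. So $h^\pm$ extends to a domain $V^\pm$ containing $\Omega^\pm\cup(M\setminus\operatorname{Sing}h^\pm)$. By the Fujita–Takeuchi theorem, $V^+$ is an open subset of a Stein manifold, the domain of existence of $h^+$.

If $K=\emptyset$, then $V^+\cup V^-=\mathbb P^n$. By Mayer–Vietoris, $V^+\cap V^-$ is connected. It is the complement in $V^+$ of the compact set $\mathbb P^n\setminus V^-$. Hartogs' theorem in Stein manifolds extends $h^-$ to $V^+$, hence to $\mathbb P^n$. Then $h^-$ is constant, a contradiction.

Now write a box as $D\times(-T,T)$, so that $|g|<T/2$. Solving a Cousin problem on the convex set $D\times\mathbb R$, write $h^+=h_1-h_2$ on $D\times(T/2,T)$, with $h_1$ holomorphic for $v<T$ and $h_2$ for $v>T/2$. Then $h^+-h_1$ extends to the whole supergraph and has the same singular points on the graph as $h^+$. Treat $h^-$ in the same way.

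By Chirka's theorem, each point of $K\cap\Pi$ lies on a connected smooth complex hypersurface in $M$ that is closed in $\Pi$. By Lemma 1 this hypersurface lies in $K$. Take for $\varepsilon$ a Lebesgue number of the cover by boxes. ∎

## 3. Proof of Proposition C

Given a laminated set $K$, choose the boxes of diameter less than its $\varepsilon$. By (P1), each point of $K$ in a core lies on a plaque contained in $K$. From now on, only such plaques are considered. Constants may depend on the boxes and on $f$, but not on the plaques.

### 3.1. Strips and their coefficients

A *pair* is a quadruple $\sigma=(\Pi,\varphi,\psi,z)$, where $\varphi\ne\psi$ are plaques of $\Pi$ and $|z|<2r$. It is *central* if $|z|<r$. Its *width* is
$$\delta(\sigma)=|\psi(z)-\varphi(z)|\,/\,\|\xi_\varphi(z)\|.$$
For central $\sigma$, let $\sigma_\theta$ be obtained by replacing $z_1$ with $z_1+re^{i\theta}$.

By (P3) and (P4), $\log\delta$ has bounded gradient in $z$, and $\Delta_{z_1}\log\delta\le-c$. So $\Delta_{z_1}\delta^\eta\le-c'\delta^\eta$ for a small fixed $\eta\in(0,1/4]$. Hence, for some $\kappa>0$,
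$$C^{-1}\delta(\sigma)\le\delta(\sigma_\theta)\le C\delta(\sigma),\qquad \frac1{2\pi}\int_0^{2\pi}\delta(\sigma_\theta)^\eta\, d\theta\le(1-\kappa)\,\delta(\sigma)^\eta.\tag{1}$$
This is a leafwise version of the Diederich–Fornæss and Ohsawa–Sibony barrier [OS].

Let $P_k$ be the monic Legendre polynomials, and put
$$\nu_k=\int_{-1}^1P_k^2\,ds,\qquad Q_k(t)=\frac1{\nu_k}\int_{-1}^1\frac{P_k(s)}{t-s}\,ds.$$
We have $\nu_0=2$ and $\nu_k/\nu_{k-1}=k^2/(4k^2-1)\in[\frac14,\frac13]$. The zeros of $P_k$ lie in $[-1,1]$, and orthogonality gives $P_k(t)Q_k(t)=\nu_k^{-1}\int_{-1}^1 P_k(s)^2(t-s)^{-1}ds$. Therefore
$$|P_k(t)|\le(|t|+1)^k,\qquad |Q_k(t)|\le(|t|-1)^{-k-1}\ \text{ if }|t|>1.\tag{2}$$
Also $(t-s)^{-1}=\sum_k P_k(s)Q_k(t)$ for $|t|>|s|+2$. If $H$ is holomorphic on $|t|\le\rho$ with $\rho>1$, Cauchy's formula gives
$$\frac1{\nu_k}\int_{-1}^1HP_k\,dt=\frac1{2\pi i}\oint_{|t|=\rho}HQ_k\,dt.\tag{3}$$

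Given $\varphi\neq\psi$, the *strip* $\Sigma$ is the part of $M\cap\Pi$ where $u$ lies strictly between $\operatorname{Re}\varphi(z)$ and $\operatorname{Re}\psi(z)$. Its slice over $z$ is a Lipschitz arc $\gamma_z$. Put
$$t=\frac{2w-\varphi(z)-\psi(z)}{\psi(z)-\varphi(z)}.$$
Orient $\gamma_z$ from $t=-1$ to $t=1$. The Lipschitz bound gives $|t|\le R$ on $\gamma_z$, for a fixed $R$. Define
$$c_k(z)=\frac1{\nu_k}\int_{\gamma_z}f\,P_k(t)\,dt.$$

**Lemma 3.** *For any locally integrable CR function $f$ on $M\cap\Pi$, the $c_k$ agree almost everywhere with holomorphic functions. Moreover there is a function $G$ on $\{|z|<5r\}\times\mathbb C$ with*
$$\bar\partial G=f1_\Sigma\,\bar\partial1_{\Omega^+},\qquad G=\pm\frac1{2\pi i}\sum_k\nu_kc_k(z)Q_k(t)\ \text{ for }|t|>R+2.\tag{4}$$

*Proof.* We first show that $f1_\Sigma$ is CR. The functions
$$m_\varepsilon=\frac{(w-\varphi)(w-\psi)}{(w-\varphi+i\varepsilon)(w-\psi+i\varepsilon)}$$
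are holomorphic near $M\cap\Pi$. On $M\cap\Pi$ they are uniformly bounded, and they tend to $1$ off the two plaques.

Approximate $1_\Sigma$ by smooth cutoffs whose gradients are $O(1/s)$ and are supported, on $M$, within distance $O(s)$ of the plaques. There $|m_\varepsilon|\le C_\varepsilon s$. Letting $s\to0$ shows that $fm_\varepsilon1_\Sigma$ is CR. Now let $\varepsilon\to0$.

Thus the current $f1_\Sigma\bar\partial1_{\Omega^+}$ is $\bar\partial$-closed, with support bounded in $w$. As usual, convolving its $d\bar w$-coefficient with $1/(\pi w)$ in the variable $w$ solves the $\bar\partial$-equation. The solution is
$$G(z,w)=\pm\frac1{2\pi i}\int_{\gamma_z}\frac{f(z,\zeta)}{\zeta-w}\,d\zeta.$$
Expanding the kernel gives the series in (4) for almost every $z$. By (3),
$$\nu_kc_k(z)=\pm\oint_{|t|=\rho}G\,P_k\,dt\qquad(\rho>R+2).\tag{5}$$
Since $G$ is holomorphic off $\overline\Sigma$, the right side is holomorphic in $z$. ∎

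We use the holomorphic representatives and write $c_k(\sigma)$.

**Lemma 4.** *Let $f$ be an admissible CR function. There are $A_0,\delta_1>0$ and a function $\mu\le1$, with $\mu(\delta)\to0$ as $\delta\to0$, such that every pair of width $\delta\le\delta_1$ satisfies*
$$|c_k(\sigma)|\le e^{A_0k}\mu(\delta)\quad(k\ge1),\qquad |c_0(\sigma)|\le C\delta^{-1/4}.$$

*Proof.* View $f$ as a function of $(z,u)$. For $|z'|<4r$, the arc $\gamma_{z'}$ lies over an interval $J_{z'}$ of length comparable to $\delta$. For $k\ge1$ and any constant $a$, we have for almost every $z'$
$$|c_k(z')|\le \frac{C^k}{|J_{z'}|}\int_{J_{z'}}|f-a|\,du,\qquad |c_0(z')|\le \frac{C}{|J_{z'}|}\int_{J_{z'}}|f|\,du.\tag{6}$$

Suppose $f\in\mathrm{VMO}$. Average (6) over $|z'-z|<\delta$ and use the mean value property. The region of integration has volume comparable to that of a ball of radius $C\delta$ containing it. The mean oscillation of $f$ on such balls tends uniformly to $0$, and the mean of $|f|$ is $O(\log(1/\delta))$.

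Suppose $f\in W^{1/p,p}$. Then $f\in L^p_z(W^{1/p,p}_u)$. Take for $a$ the mean of $f$ on $J_{z'}$. The first average in (6) is then at most
$$\Big(\iint_{|u-u'|\le C\delta}\frac{|f(z',u)-f(z',u')|^p}{|u-u'|^2}\,du\,du'\Big)^{1/p},$$
which tends to $0$ in $L^p(dz')$. The second is at most $C\delta^{-1/4}\|f(z',\cdot)\|_{W^{1/p,p}}$, because $W^{1/p,p}\subset L^4$ on an interval. Now average over $|z'-z|<r$. ∎

### 3.2. Changing the box

**Lemma 5.** *After decreasing $\delta_1$, each pair $\sigma$ of width $\delta\le\delta_1$ has a set $\mathcal N(\sigma)$ of central pairs, all of width $\delta(1+O(\sqrt\delta))$, such that for every $j\ge1$*
$$|c_j(\sigma)|\le e^{Cj\sqrt\delta}\sum_{k\ge0}(2\sqrt\delta)^{|j-k|}\sup_{\mathcal N(\sigma)}|c_k|.$$

*Proof.* Let $x=(z,\varphi(z))$ and $y=(z,\psi(z))$. Choose a box $\tilde\Pi$ whose core contains a ball of fixed radius about $x$. Let $\tilde\varphi,\tilde\psi$ be its plaques through $x,y$. By (P2), they coincide with $\varphi,\psi$ in a ball of fixed radius about $x$. Tildes will refer to this box.

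Put $\rho=\delta^{-1/2}$, and let $\Delta$ be the disc $\{|t|\le\rho\}$ over the given $z$. It has diameter $O(\sqrt\delta)$. Set
$$\mathcal N(\sigma)=\{(\tilde\Pi,\tilde\varphi,\tilde\psi,\tilde z(x')):x'\in\Delta\}.$$

*Widths.* Let $\ell=\tilde w-\tilde\varphi(\tilde z)$. The differential $d\ell_x$ is proportional to $\xi_\varphi(z)$. So Taylor's formula gives
$$|\tilde\psi-\tilde\varphi|(\tilde z(y))=|\ell(y)|=\|d\ell_x\|\,\delta+O(\delta^2).$$
With (P3) and (P4), this gives the assertion on widths.

*Strips.* Each point of $\Sigma$ near $\Delta$ lies on an open arc in $M$, of diameter $O(\delta)$, which avoids both plaques and has an endpoint on each. The plaques divide $M\cap\tilde\Pi$ into three regions, and only $\tilde\Sigma$ is adjacent to both plaques. So the arc lies in $\tilde\Sigma$. By symmetry, $\Sigma=\tilde\Sigma$ near $\Delta$.

*Coordinates.* Over the given $z$, the function $\tilde t$ is holomorphic in $t$ and is $O(1/\delta)$ on $|t|<c/\delta$. Its second derivative is therefore $O(\delta)$ on $|t|<c/(2\delta)$. Since $\tilde t(\pm1)=\pm1$,
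$$|\tilde t-t|\le C\delta|t^2-1|\le C'\quad\text{on }\Delta.\tag{7}$$

*Coefficients.* Fix $j$, and consider the holomorphic function $H=\sum_{k<j}\tilde c_k(\tilde z)P_k(\tilde t)$. Its $j$-th coefficient in $\Pi$ is given by (3).

Apply Lemma 3 to $f-H$ in both boxes (in $\Pi$, over a neighbourhood of $z$). The two functions $G$ have the same $\bar\partial$ near $\Delta$, so their difference is holomorphic there. Either one can therefore be used in (5). Adding the contributions of $H$ and $f-H$ gives
$$c_j(\sigma)=\frac1{2\pi i}\oint_{\partial\Delta}\Big(\sum_{k<j}\tilde c_k(\tilde z)P_k(\tilde t)Q_j(t)\pm\sum_{k\ge j}\frac{\nu_k}{\nu_j}\tilde c_k(\tilde z)Q_k(\tilde t)P_j(t)\Big)dt.$$
Note that $\nu_k\le\nu_j$ for $k\ge j$. By (2) and (7), the $k$-th term contributes at most
$$\Big(\frac{\rho+C}{\rho-C}\Big)^{\min(j,k)+1}(\rho-C)^{-|j-k|}\sup_{\mathcal N(\sigma)}|c_k|.$$
This proves the lemma. ∎

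### 3.3. The maximum principle

**Lemma 6.** *Every central pair of sufficiently small width satisfies $|c_k(\sigma)|\le(2R+4)^{-k}$ for all $k\ge1$.*

*Proof.* Put $A=2A_0+2\log(2R+4)$. Let $\delta_0\ll\delta_1$ be chosen below. For an integer $m\ge1$, define
$$W_k(\delta)=A\min(k,m)-A_0k-Ak(\delta/\delta_0)^\eta,\qquad V_k(\sigma)=|c_k(\sigma)|\,e^{W_k(\delta(\sigma))}.$$
Let $N$ be the supremum of $V_k(\sigma)$ over all $k\ge1$ and all central pairs of width at most $\delta_1$. By Lemma 4, $V_k(\sigma)\le e^{Am}\mu(\delta(\sigma))$, so $N<\infty$.

We claim that $N\le1$ if $\delta_0$ is small enough, independently of $m$. The constants $C_i$ below depend on neither $m$ nor $\delta_0$.

Suppose $N>1$. Take any $j$ and $\sigma$ in the supremum with $V_j(\sigma)>1$, and put $\delta=\delta(\sigma)$. Then $\delta<\delta_0$, since otherwise $W_j(\delta)\le-A_0j$. Also $\delta\ge\delta_*$ for some $\delta_*=\delta_*(m)>0$, since $\mu\to0$.

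For $\sigma'\in\mathcal N(\sigma_\theta)$ and $k\ge1$, the estimates on widths give
$$W_j(\delta(\sigma_\theta))-W_k(\delta(\sigma'))\le C_1j\sqrt\delta+C_1|j-k|.$$
Apply Lemma 5 to $\sigma_\theta$. For the term $k=0$, use Lemma 4 and $W_j\le Aj$. We obtain
$$V_j(\sigma_\theta)\le e^{C_2j\sqrt\delta}\Big(N\sum_{k\ge1}(C_2\sqrt\delta)^{|j-k|}+C_2(C_2\sqrt\delta)^j\delta^{-1/4}\Big)\le N e^{C_3j\delta^{1/4}},$$
provided $C_2\sqrt{\delta_0}\le1/2$.

Take logarithms and average over $\theta$. The function $\log|c_j|$ is subharmonic in $z_1$. By (1), the average of $W_j(\delta(\sigma_\theta))$ is at least $W_j(\delta)+A\kappa j(\delta/\delta_0)^\eta$. Hence
$$\log V_j(\sigma)\le\log N+C_3j\delta^{1/4}-A\kappa j(\delta/\delta_0)^\eta.$$
Since $\eta\le1/4$, we have $\delta^{1/4}\le\delta_0^{1/4}(\delta/\delta_0)^\eta$. Choose $\delta_0$ with $C_3\delta_0^{1/4}\le A\kappa/2$. Then
$$\log V_j(\sigma)\le\log N-\tfrac12A\kappa(\delta_*/\delta_0)^\eta$$
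whenever $V_j(\sigma)>1$. This contradicts the definition of $N$ and proves the claim.

If $(\delta(\sigma)/\delta_0)^\eta\le1/2$, the inequality $V_m(\sigma)\le1$ gives $|c_m(\sigma)|\le e^{-m(A/2-A_0)}=(2R+4)^{-m}$. Since $m$ is arbitrary, the lemma follows. ∎

### 3.4. End of the proof

Let $\varphi,\psi$ be sufficiently close plaques of one box. By Lemma 6 and (2), the series $H=\sum_k c_k(z)P_k(t)$ is holomorphic on $\{|z|<r,\ |t|<R+1\}$. For almost every such $z$, the measure $(f-H)\,dt$ on $\gamma_z$ annihilates all polynomials. By Walsh's theorem, polynomials are dense in the continuous functions on a Jordan arc. So $f=H$ almost everywhere on $\Sigma\cap\{|z|<r\}$.

Some box has infinitely many plaques. Otherwise $K$ would be a compact smooth complex hypersurface, of some degree $e\geq1$. By (P5), its normal bundle $\mathcal O(e)|_K$ would be topologically trivial, which is impossible for $n\ge2$.

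By compactness and (P3), that box has three distinct plaques arbitrarily close to each other. The middle one lies in $K$ and in the open strip between the other two. This proves Proposition C. ∎

## 4. Proof of Theorem A

Let $f\in L^1(M)$ be CR. Since $H^{0,1}(\mathbb P^n)=0$, there is a distribution $F$ with
$$\bar\partial F=f\,\bar\partial1_{\Omega^+}.\tag{8}$$
Its restrictions $F^\pm$ to $\Omega^\pm$ are holomorphic. We recall the classical jump argument.

**Lemma 7.** *If $F^-$ is constant, then $F^+-F^-$ extends $f$, with the regularity stated in Theorem A.*

*Proof.* Normalize $F^-=0$. Locally, up to a smooth function, $F$ is the convolution of a cutoff of the right side of (8) with the Bochner–Martinelli kernel. In particular $F\in L^1$. The same description holds for $1_{\Omega^+}$, with $f$ replaced by $1$.

Let $x\in M$. Take points $x^\pm\in\Omega^\pm$ within distance $s$ of $x$ and at distance at least $cs$ from $M$. The kernel is smooth off $0$ and homogeneous of degree $1-2n$. Applying this to $F-f(x)1_{\Omega^+}$ gives
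$$|F(x^+)-F(x^-)-f(x)|\le C\int_M\frac{s\,|f(y)-f(x)|}{(s+\operatorname{dist}(x,y))^{2n}}\,dS(y)+Cs(1+|f(x)|).$$
As $s\to0$, the right side tends to $0$ at Lebesgue points of $f$, and does so uniformly if $f$ is continuous. This gives the nontangential limits and the continuity statement.

If $f\in W^{1/2,2}(M)$, choose $\tilde f\in W^{1,2}(\Omega^+)$ with trace $f$. Then $\bar\partial(F-1_{\Omega^+}\tilde f)=-1_{\Omega^+}\bar\partial\tilde f\in L^2$. By ellipticity, $F-1_{\Omega^+}\tilde f\in W^{1,2}(\mathbb P^n)$. This function vanishes on $\Omega^-$, so $F^+\in W^{1,2}(\Omega^+)$ with trace $f$. ∎

Now let $f$ be admissible, and let $h\in\mathcal O(\Omega^+)$ be nonconstant. Suppose that $F^-$ is nonconstant. By Lemma 2, $K=\operatorname{Sing}h\cap\operatorname{Sing}F^-$ is laminated.

By Proposition C, $f=H|_M$ near some $x\in K$, with $H$ holomorphic. By (8), $F-H1_{\Omega^+}$ is holomorphic near $x$. It equals $F^-$ on $\Omega^-$, so $x\notin\operatorname{Sing}F^-$. This is a contradiction.

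Hence $F^-$ is constant, and Lemma 7 applies. If neither side carries a nonconstant holomorphic function, then both $F^\pm$ are constant, and so is $f$ by Lemma 7. This proves Theorem A. ∎

## 5. Proof of Theorem B

It suffices to show that $M$ contains no laminated set. Part 2 then follows from Lemmas 2 and 7.

For global minimality, let $M$ be $C^2$. Its non-open CR orbits are immersed complex hypersurfaces, and their union is compact (see [S2, §2.1]). Lifting segments as in (P1) shows that this union is laminated if it is nonempty. If it is empty, all orbits are open, so the connected set $M$ is a single orbit.

Suppose then that $K\subset M$ is laminated, and choose boxes as in Section 3.

### 5.1. The case of a nonconstant admissible CR function

Let $f$ be such a function, and let $F$ solve (8). After possibly exchanging the sides, $F^+$ is nonconstant. By Section 4 we may take $F^-=0$.

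By Lemma 1, $K\cap\operatorname{Sing}F^+$ is empty or laminated. If it is laminated, Proposition C gives a point of it near which $f=H|_M$ with $H$ holomorphic. There $F-H1_{\Omega^+}$ is holomorphic and vanishes on $\Omega^-$. So $F^+=H$ near that point, which is absurd.

Thus $K\cap\operatorname{Sing}F^+=\emptyset$. As in Lemma 2, a neighbourhood of $K$ is then an open subset of a Stein manifold, so it carries a smooth strictly plurisubharmonic function. This function attains its maximum over $K$ at an interior point of a plaque, a contradiction.

### 5.2. The case $n\ge3$

We follow the strategy of Siu [Si] and Cao–Shaw [CS], which plays the positivity of the normal bundle against its topological triviality. Steps 2 and 4 adapt it to a set $K$ that need not be a real hypersurface.

**Step 1: solving $\bar\partial$ with zero boundary values.** Put $U=\mathbb P^n\setminus K$ and $d=\operatorname{dist}(\cdot,K)$. In each core, $U$ is the intersection of the complements of the plaques. So $U$ is locally pseudoconvex. Since $K\subset M$, the set $K$ has measure zero and $d^{-1/2}$ is integrable.

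By the Fujita–Takeuchi and Hörmander–Demailly theorems, the maximal $\bar\partial$-complex $L^2_{n,\bullet}(U,d^{1/2})$ is exact in positive degrees. Let $\bar\partial_c$ be the closure of $\bar\partial|_{C_c^\infty(U)}$ in $L^2_{0,\bullet}(U,d^{-1/2})$, with domain $\mathcal D$. The two complexes are dual under the wedge pairing.

The first complex has closed ranges, and it is exact in degree $(n,n-2)$ because $n\ge3$. By the closed range theorem, the $\bar\partial_c$-complex is exact in degree $(0,2)$.

Membership of $\mathcal D$ is a local property on $\mathbb P^n$, by partitions of unity. By mollification, $\mathcal D$ contains every bounded form that has bounded $\bar\partial$ and vanishes near $K$.

**Step 2.** *If $h$ is Lipschitz near $x\in K$ and holomorphic on the plaques, then $\bar\partial h$ is locally in $\mathcal D$ at $x$.*

Work in a core containing $x$, over a small ball $b$ about $z(x)$. Index the plaques near $x$ by $s=\operatorname{Re}\varphi_s(z(x))$, which ranges over a compact set $E\subset\mathbb R$. Put $h_s(z)=h(z,\varphi_s(z))$. By (P3), both $\varphi_s$ and $h_s$ are Lipschitz in $(z,s)$, and $\operatorname{Re}(\varphi_s-\varphi_{s'})\ge c(s-s')$ for $s>s'$.

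Interpolate both families linearly in $s$ across the gaps of $E$. Beyond the ends of $E$, continue $\varphi_s$ by real translations and keep $h_s$ fixed. Then
$$\Psi(z,s,\tau)=(z,\varphi_s(z)+i\tau)$$
is a bi-Lipschitz map of $b\times\mathbb R^2$ onto $b\times\mathbb C$. Define $h'$ by $h'\circ\Psi=h_s(z)$. It is Lipschitz, and $h''=h-h'$ vanishes on $K$ near $x$.

Let $\chi$ be a smooth function on $\mathbb R$, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Near $x$, the forms
$$\chi(\tau/\varepsilon)\,\bar\partial h'+\bar\partial\big(\chi(d/\varepsilon)h''\big)$$
vanish near $K$, are uniformly bounded, and converge almost everywhere to $\bar\partial h$ as $\varepsilon\to0$.

These forms are also $\bar\partial$-closed. Indeed, $\tau$ and $h'$ are holomorphic on every graph $\Psi(b,s,\tau)$, so $\bar\partial\tau\wedge\bar\partial h'=0$ almost everywhere. Dominated convergence proves the assertion.

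**Step 3: the normal bundle.** In each core, the conormal $\xi_\varphi$ is a Lipschitz function on $K$, by (P3). Cover $K$ by finitely many small balls $V_i$, each relatively compact in a core, and let $\xi_i$ be the conormal of that core. By (P5), we can choose Lipschitz functions $\lambda_i$ on $\mathbb P^n$ with
$$e^{\lambda_i}=\xi_i(X)\quad\text{on }K\cap V_i.$$
On plaques in $V_i\cap V_j$, the difference $\lambda_i-\lambda_j=\log(\xi_i/\xi_j)$ is holomorphic.

Take $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i=1$ near $K$, and put $\alpha=\sum\chi_i\bar\partial\lambda_i$. Both $\alpha$ and $\bar\partial\alpha$ are bounded. Near $K\cap V_j$,
$$\alpha-\bar\partial\lambda_j=\sum_i\chi_i\,\bar\partial(\lambda_i-\lambda_j),\qquad\bar\partial\alpha=\sum_i\bar\partial\chi_i\wedge\bar\partial(\lambda_i-\lambda_j).$$
By Step 2, both of these forms are locally in $\mathcal D$.

Step 1 gives a $(0,1)$-form $\beta\in\mathcal D$ with $\bar\partial\beta=\bar\partial\alpha$. This equation holds on all of $\mathbb P^n$, by the definition of $\bar\partial_c$. Since $H^{0,1}(\mathbb P^n)=0$, there is $\phi\in W^{1,2}(\mathbb P^n)$ with $\bar\partial\phi=\alpha-\beta$. Thus
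$$\bar\partial(\phi-\lambda_j)\ \text{ is locally in }\mathcal D\text{ at points of }K\cap V_j.\tag{9}$$

**Step 4: restriction to plaques.** Straighten a plaque $L$ to $\{w=0\}$. Consider the local graph norm of $\bar\partial$ in $L^2(|w|^{-1/2})$. For a smooth function $h$ and a cutoff $\chi(w)$ equal to $1$ near $0$,
$$h(z,0)=-\frac1\pi\int\frac{\partial_{\bar w}(\chi h)}{w}\,dA(w).$$
Since $|w|^{-3/2}$ is locally integrable, Cauchy–Schwarz bounds $h|_L$ in $L^2_{\rm loc}$ by the graph norm of $h$.

Apply the same formula to the coefficients $\gamma_j$ of a smooth form $\gamma=\sum\gamma_jd\bar z_j+\gamma_wd\bar w$. The difference $\partial_{\bar w}\gamma_j-\partial_{\bar z_j}\gamma_w$ is a coefficient of $\bar\partial\gamma$. So $\gamma|_L$ is bounded in $W^{-1,2}_{\rm loc}$ by the graph norm of $\gamma$.

Mollifications converge in the graph norm, because $|w|^{-1/2}$ is a Muckenhoupt $A_2$ weight. Restriction to $L$ therefore extends continuously to functions and $(0,1)$-forms of finite graph norm. This extension is independent of coordinates and commutes with $\bar\partial$ on functions. It is the ordinary restriction for Lipschitz functions. It vanishes on $\mathcal D$, since $d\le C|w|$.

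The function $\phi$ has finite graph norm, uniformly in $L$. For $\bar\partial\phi$ this follows from $d\le C|w|$. For $\phi$ itself it follows from Hölder's inequality and the embedding $W^{1,2}\subset L^4$ in the variable $w$.

By (9), $\phi|_L-\lambda_j$ is holomorphic on $L\cap V_j$. By the uniform $L^2$ bound and the mean value property, the restrictions $\phi|_L$ define a bounded function $\phi_K$ on $K$.

**Step 5: the contradiction.** The function
$$\Phi=\log\frac{\|\xi\|}{|\xi(X)|}+\operatorname{Re}\phi_K$$
does not depend on the choice of conormal $\xi$, and it is bounded on $K$. On each plaque $\varphi$, the difference $\Phi-\log\|\xi_\varphi\|$ is pluriharmonic.

Take any point of $K$ and a core containing it. By (P4), the mean of $\Phi$ over the $z_1$-circle of radius $r$ about that point, within its plaque, exceeds the value at the point by a fixed positive amount. This is impossible when that value is close to $\sup_K\Phi$. Theorem B follows. ∎
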